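# Odd powers and the Szegő projection of the non-smooth worm domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monguzzi proved that the Szegő projection on the distinguished boundary of the non-smooth worm domain $D'_\beta$ is bounded from $L^p$ to $H^p$ and on $W^{k,p}$, for all $1<p<\infty$ and $k>0$. We give a short proof from the definitions, with bounds independent of $\beta$ and $k$. It uses no multiplier theorem, singular integral, reproducing kernel or one-variable Hardy space theory. The projection is a product of two orthogonal projections, and for each of these, odd powers of test functions in the range are orthogonal to odd powers of test functions in the kernel. Hölder's inequality and interpolation then give the $L^p$ bound.

## 1. Introduction

### The theorem

Fix $\beta>\pi/2$, put $a=\pi/2$ and $b=\beta-\pi/2$, and let
$$
D=D'_\beta=\{(z_1,z_2)\in\mathbb C^2:\ |\operatorname{Im}z_1-\log|z_2|^2|<a,\ \ |\log|z_2|^2|<b\}.
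$$
Let $X=\mathbb R\times(\mathbb R/2\pi\mathbb Z)$, with the measure $dx\,d\theta/2\pi$. On $\mathbb C\times(\mathbb C\setminus\{0\})$ we use the coordinates
$$
z_1=x+i(t+s),\qquad z_2=e^{s/2+i\theta},\qquad (x,\theta)\in X,\quad y=(t,s)\in\mathbb R^2 .
$$
Then $D=X\times Q$, where $Q=(-a,a)\times(-b,b)$. The distinguished boundary is $\Gamma=X\times V$, where $V=\{(\pm a,\pm b)\}$ is the set of the four vertices of $Q$. A function on $\Gamma$ is a family $\varphi=(\varphi_v)_{v\in V}$ of functions on $X$, and $\|\varphi\|_p^p=\sum_v\|\varphi_v\|_p^p$.

Write $F_y$ for the restriction of a function $F$ to $X\times\{y\}$. The Hardy space $H^p(D)$ consists of the holomorphic functions on $D$ with
$$
\|F\|_{H^p}^p=\sup_{0\le t<a,\ 0\le s<b}\ \sum_{\pm,\pm}\|F_{(\pm t,\pm s)}\|_p^p<\infty .
$$
We say that $F$ has the *boundary value* $\widetilde F\in L^p(\Gamma)$ if $F_y\to\widetilde F_v$ in $L^p(X)$ as $y\to v$, for each $v\in V$. Let $H^p(\Gamma)$ be the space of boundary values of functions in $H^p(D)$. The *Szegő projection* $S$ is the orthogonal projection of $L^2(\Gamma)$ onto $H^2(\Gamma)$.

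Let $(\xi,j)\in\mathbb R\times\mathbb Z$ be the Fourier variables on $X$, and let $J^k$ be the Fourier multiplier $(1+\xi^2+j^2)^{k/2}$. For $k>0$, the space $W^{k,p}(\Gamma)$ consists of the $\varphi\in L^p(\Gamma)$ with $J^k\varphi\in L^p(\Gamma)$, and its norm is $\|J^k\varphi\|_p$. These are the spaces of [3], written in the above coordinates.

**Theorem.** *Let $1<p<\infty$ and $p'=p/(p-1)$, and let $n$ be an odd integer with $2n\ge\max(p,p')$.*

1. *Every $F\in H^p(D)$ has a boundary value, and $\|\widetilde F\|_p=\|F\|_{H^p}$. The space $H^p(\Gamma)$ is closed in $L^p(\Gamma)$.*
2. *The operator $S$ extends from $L^2\cap L^p$ to a projection of $L^p(\Gamma)$ onto $H^p(\Gamma)$, of norm at most $n^2$.*
3. *For every real $k>0$, this extension is bounded on $W^{k,p}(\Gamma)$, with norm at most $n^2$.*

### Previous work

Apart from the explicit constant, this theorem is due to Monguzzi. Parts 2 and 3 contain the main results of [3], Theorems 1.1 and 1.2. His proof has three stages.

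* He identifies $S$ by decomposing $H^2(D)$ into weighted Hardy spaces of a strip, applying the Paley–Wiener theorem, and estimating the resulting series of reproducing kernels.
* He bounds the Szegő integral on all interior slices, by factoring its symbol and applying Mihlin's theorem uniformly in two parameters.
* He proves $L^p$ convergence to the boundary, using four auxiliary families of operators and Calderón–Zygmund theory on a strip.

I know of no other proof, and this is the one described in the survey [6]. The related results of Monguzzi and Peloso, on the topological boundary of $D'_\beta$ [4] and on the model domain $D_\beta$ [5], also rest on multiplier theorems.

### What is new

The new contribution is the proof, together with the uniform constant it gives. Lemma 1 replaces all the singular integral theory by an algebraic identity. A convexity argument (Lemma 2) then gives the interior bounds and the convergence to the boundary at once. Cauchy's theorem (Lemma 3) identifies the range, for all $p$ simultaneously. Beyond basic Fourier, complex and functional analysis, we use only the Riesz–Thorin theorem. We do not assume the boundedness of the Hilbert transform.

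Two ideas are borrowed. First, the symbol of $S$ and its factorization appear in [3], although we use no result from that paper. Second, estimating a projection in $L^{2n}$ by taking powers goes back to M. Riesz [7]. For the Riesz projection $P_+$ on the circle, the relation $(P_+\varphi)^n\perp(\varphi-P_+\varphi)^n$ was used by Marzo and Seip [2] for $n=2$, and by Brevig [1] for general $n$. On the circle it holds because the two functions have disjoint spectra. In our setting the spectra overlap, and the relation fails for even $n$. We observe that it holds for odd $n$, because the contributions of two boundary components cancel.

Throughout, $p$ and $n$ are as in the theorem, and $\langle f,g\rangle=\int f\bar g$.

## 2. Imaginary translations

Let $\mathcal A$ be the space of functions
$$
h(x,\theta)=\sum_{j\in\mathbb Z}\int_{\mathbb R}\hat h(\xi,j)\,e^{i(\xi x+j\theta)}\,d\xi,\qquad \hat h\in C_c^\infty(\mathbb R\times\mathbb Z).
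$$
It is closed under products and complex conjugation. It is dense in the Schwartz space $\mathcal S(X)$, and hence in $L^q\cap L^r$ for $1\le q,r<\infty$. Thus bounded extensions of an operator from $\mathcal A$ to $L^q$ and to $L^r$ agree on the intersection. Every Fourier multiplier that is smooth in $\xi$ acts on $\mathcal A$, whatever its growth. These operators commute, and those with real symbols are symmetric.

Each $h\in\mathcal A$ extends to the holomorphic function
$$
Eh(z_1,z_2)=\sum_j\int_{\mathbb R}\hat h(\xi,j)\,e^{i\xi z_1}z_2^{\,j}\,d\xi
$$
on $\mathbb C\times(\mathbb C\setminus\{0\})$. For $y=(t,s)\in\mathbb R^2$, put $\tau_yh=(Eh)_y$. Then $\tau_y$ is the multiplier with symbol
$$
e^{-t\xi-s(\xi-j/2)} .
$$
The exponent is real, and additive both in $y$ and in $(\xi,j)$. Therefore, for $h,u\in\mathcal A$,
$$
\tau_y\tau_{y'}=\tau_{y+y'},\qquad
\tau_y(hu)=(\tau_yh)(\tau_yu),\qquad
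\langle\tau_yh,u\rangle=\langle h,\tau_yu\rangle,\qquad
\overline{\tau_{-y}h}=\tau_y\bar h .
\tag{1}
$$
The map $y\mapsto\tau_yh$ is smooth from $\mathbb R^2$ into $\mathcal S(X)$.

The operator $\Delta=\sum_{w\in V}\tau_{2w}$ has a positive symbol, so it is invertible on $\mathcal A$. For $\varphi\in\mathcal A^V$ define
$$
T_y\varphi=\tau_y\Delta^{-1}\sum_{w\in V}\tau_w\varphi_w,\qquad P\varphi=(T_v\varphi)_{v\in V}.
\tag{2}
$$
The matrix entries of $P$ are $\Delta^{-1}\tau_{v+w}$, so $P$ is symmetric. We shall see that $P$ is the Szegő projection.

## 3. The $L^p$ estimate

For $c\in\mathbb R^2$, put $\Delta_c=\tau_{2c}+\tau_{-2c}$ and
$$
R_c=\Delta_c^{-1}\begin{pmatrix}\tau_{2c}&I\\ I&\tau_{-2c}\end{pmatrix}.
$$
This operator acts on pairs $\varphi=(\varphi_+,\varphi_-)\in\mathcal A^2$, which we regard as functions on $X\times\{+,-\}$.

**Lemma 1.** *For $\varphi\in\mathcal A^2$ we have $\|R_c\varphi\|_p\le n\|\varphi\|_p$.*

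*Proof.* Put $f=R_c\varphi$ and $g=f-\varphi$. Then
$$
f=(\tau_ch,\ \tau_{-c}h),\qquad g=(\tau_{-c}u,\ -\tau_cu),
$$
where $h=\Delta_c^{-1}(\tau_c\varphi_++\tau_{-c}\varphi_-)$ and $u=\Delta_c^{-1}(\tau_c\varphi_--\tau_{-c}\varphi_+)$. Since $n$ is odd, (1) gives
$$
\langle f^n,g^n\rangle
=\langle\tau_c(h^n),\tau_{-c}(u^n)\rangle-\langle\tau_{-c}(h^n),\tau_c(u^n)\rangle
=\langle h^n,u^n\rangle-\langle h^n,u^n\rangle=0 .
$$
Let $M=\max(|f|,|g|)$, so that $|f^n-g^n|\le n|\varphi|M^{n-1}$. By orthogonality and Hölder's inequality,
$$
\|M\|_{2n}^{2n}\le\|f^n\|_2^2+\|g^n\|_2^2=\|f^n-g^n\|_2^2\le n^2\,\|\varphi\|_{2n}^2\,\|M\|_{2n}^{2n-2}.
$$
All these norms are finite, so $\|f\|_{2n}\le\|M\|_{2n}\le n\|\varphi\|_{2n}$.

Since $R_c$ is symmetric, duality gives the same bound in $L^{(2n)'}$. By the Riesz–Thorin theorem, it holds for every exponent between $(2n)'$ and $2n$, and in particular for $p$. ∎

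Now take $c=(a,0)$ and $d=(0,b)$. Then $V=\{\pm c\pm d\}$ and $\Delta=\Delta_c\Delta_d$. For vertices $v=\varepsilon c+\delta d$ and $w=\varepsilon'c+\delta'd$ we have
$$
\Delta^{-1}\tau_{v+w}=\big(\Delta_c^{-1}\tau_{(\varepsilon+\varepsilon')c}\big)\big(\Delta_d^{-1}\tau_{(\delta+\delta')d}\big)=(R_c)_{\varepsilon\varepsilon'}\,(R_d)_{\delta\delta'} .
$$
Thus $P$ is obtained by applying $R_c$ to the pair of functions at the ends of each horizontal side of $Q$, and then $R_d$ to the pair at the ends of each vertical side. By Lemma 1,
$$
\|P\varphi\|_p\le n^2\|\varphi\|_p .
\tag{3}
$$
We extend $P$ to $L^p(\Gamma)$ by continuity.

## 4. The range of $P$

We need one standard estimate. If $F$ is holomorphic on $D$ and $K\subset Q$ is compact, then
$$
\sup_{X\times K}\big(|F|+|\nabla F|\big)\le C\|F\|_{L^p(D)}\le C'\sup_{y\in Q}\|F_y\|_p ,
\tag{4}
$$
with constants independent of $F$. The first inequality follows from the mean value property and Cauchy's estimates, since $X\times K$ has positive distance from the complement of $D$. The second holds because Lebesgue measure on $D$ is $\frac12e^s\,dx\,d\theta\,dt\,ds$.

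**Lemma 2.** *The operators $T_y$, $y\in\overline Q$, extend boundedly from $L^p(\Gamma)$ to $L^p(X)$. For each $\varphi\in L^p(\Gamma)$ there is $F\in H^p(D)$ with*
$$
F_y=T_y\varphi\quad(y\in Q),\qquad \widetilde F=P\varphi,\qquad \|F\|_{H^p}=\|P\varphi\|_p .
$$

*Proof.* First let $\varphi\in\mathcal A^V$. By (2), $T_y\varphi=(Eh)_y$ for some $h\in\mathcal A$ independent of $y$. The function $N(y)=\|T_y\varphi\|_p^p$ is continuous on $\mathbb R^2$. By translation invariance of the measure on $X$,
$$
N(\operatorname{Im}\zeta_1,\operatorname{Im}\zeta_2)=\int_X\big|Eh\big(x+\zeta_1+\zeta_2,\ e^{i\theta-i\zeta_2/2}\big)\big|^p\,\frac{dx\,d\theta}{2\pi}\qquad(\zeta_1,\zeta_2\in\mathbb C).
$$
The integrand is subharmonic in each of $\zeta_1,\zeta_2$, and hence so is the integral. A subharmonic function that depends only on the imaginary part is convex. So $\sum_{\pm,\pm}N(\pm t,\pm s)$ is even and convex in each variable, and is therefore nondecreasing in $|t|$ and in $|s|$. This gives
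$$
\sum_{\pm,\pm}\|T_{(\pm t,\pm s)}\varphi\|_p^p\le\|P\varphi\|_p^p\qquad\text{for all }(t,s)\in\overline Q .
\tag{5}
$$
By (3) and (5), the $T_y$ extend to $L^p(\Gamma)$ with uniformly bounded norms, and (5) remains true there.

Now let $\varphi\in L^p(\Gamma)$, and choose $\varphi^{(m)}\in\mathcal A^V$ converging to $\varphi$. Then $T_y\varphi^{(m)}\to T_y\varphi$ in $L^p(X)$, uniformly in $y\in\overline Q$. Hence $y\mapsto T_y\varphi$ is continuous on $\overline Q$. By (4), the holomorphic functions with slices $T_y\varphi^{(m)}$ converge locally uniformly on $D$. Their limit $F$ is holomorphic and has slices $F_y=T_y\varphi$. Continuity at the vertices gives $\widetilde F=P\varphi$. Together with (5), this gives $\|F\|_{H^p}=\|P\varphi\|_p$. ∎

**Lemma 3.** *For each $F\in H^p(D)$ there is $\varphi\in L^p(\Gamma)$ such that $F_y=T_y\varphi$ for all $y\in Q$, and $P\varphi=\varphi$.*

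*Proof.* Let $h\in\mathcal A$. The function $\Phi=F\cdot E\bar h$ is holomorphic on $D$, so it satisfies the Cauchy–Riemann equations
$$
\partial_t\Phi=i\,\partial_x\Phi,\qquad \partial_s\Phi=i\,\partial_x\Phi-\tfrac i2\,\partial_\theta\Phi .
$$
By (4), $\Phi$ and its first derivatives decay rapidly in $x$, locally uniformly in $y\in Q$. Integrating the equations over $X$ shows that $\int_X\Phi_y$ does not depend on $y$. By (1), this says that $\langle F_y,\tau_{-y}h\rangle=\langle F_0,h\rangle$. Replacing $h$ by $\tau_yh$, we obtain
$$
\langle F_y,h\rangle=\langle F_0,\tau_yh\rangle\qquad(h\in\mathcal A,\ y\in Q).
\tag{6}
$$

The slices $F_y$ are bounded in the reflexive space $L^p(X)$. For each $v\in V$, define $F_v$ to be a weak limit of $F_y$ along some sequence $y\to v$. Then (6) also holds for $y\in V$, because $\tau_yh\to\tau_vh$ in $L^{p'}$.

Put $\varphi=(F_v)_{v\in V}$. For $y\in Q\cup V$ and $h\in\mathcal A$,
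$$
\langle T_y\varphi,h\rangle
=\sum_{w\in V}\langle F_w,\ \tau_w\Delta^{-1}\tau_yh\rangle
=\Big\langle F_0,\ \sum_{w\in V}\tau_{2w}\Delta^{-1}\tau_yh\Big\rangle
=\langle F_0,\tau_yh\rangle
=\langle F_y,h\rangle .
$$
The first equality is the adjoint form of (2), which passes from $\mathcal A^V$ to $L^p(\Gamma)$ by continuity. The second and fourth are (6). Hence $T_y\varphi=F_y$ for all $y\in Q\cup V$. For $y\in V$ this says that $P\varphi=\varphi$. ∎

## 5. Proof of the theorem

By Lemma 2, $P$ maps $L^p(\Gamma)$ into $H^p(\Gamma)$. Conversely, let $F\in H^p(D)$ and take $\varphi$ from Lemma 3. By Lemma 2, $F$ has the boundary value $\widetilde F=P\varphi=\varphi$, and $\|F\|_{H^p}=\|\widetilde F\|_p$. In particular, $P\widetilde F=\widetilde F$. So $P$ is a bounded projection of $L^p(\Gamma)$ onto $H^p(\Gamma)$, and this space is closed. This proves part 1.

For $p=2$, the projection $P$ is self-adjoint, so $P=S$. The extensions of $P$ to $L^2$ and to $L^p$ agree on $L^2\cap L^p$. Part 2 now follows from (3).

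Finally, $P$ and $J^k$ are symmetric and commute on $\mathcal A^V$. So for $\varphi\in W^{k,p}(\Gamma)$ and $\psi\in\mathcal A^V$,
$$
\langle P\varphi,J^k\psi\rangle=\langle\varphi,J^kP\psi\rangle=\langle J^k\varphi,P\psi\rangle=\langle PJ^k\varphi,\psi\rangle .
$$
Since $\mathcal A$ is dense in $\mathcal S(X)$, this means that $J^kP\varphi=PJ^k\varphi$ as tempered distributions. By (3), $\|J^kP\varphi\|_p\le n^2\|J^k\varphi\|_p$, which is part 3. ∎
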